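\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\Mt}{\widetilde{\cM}}
\newcommand{\Ut}{\widetilde U}
\newcommand{\DR}{\mathsf{DR}}
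\newcommand{\LDR}{\mathsf{DR}^{\mathsf{log}}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\aj}{\mathsf{aj}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\vir}{\mathsf{vir}}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}

\title{A complete tropical correspondence for pluricanonical cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Markwig, and Ranganathan showed that the logarithmic pluricanonical double ramification cycle, intersected with the branch polynomial, counts leaky tropical covers. We prove a correspondence theorem for every piecewise polynomial, on every subdivision of the tropical moduli space. It holds at the level of cycles, in all genera and for all twists. We also find the tropicalization of the cycle in closed form: the weight of a cone is a lattice index times a product of local factors from a short list. Finally, we prove a correspondence theorem for leaky tropical curves in any dimension. In the plane all multiplicities are computed tropically, and they generalize Mikhalkin's.
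\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $g\geq0$ and $n\geq1$ with $\chi=2g-2+n>0$, an integer $k$, and a vector $\bx\in\ZZ^n$ with sum $k\chi$. The pointed curves with
\[
\omega_{\mathsf{log}}^{\otimes k}\cong\cO_C(x_1p_1+\cdots+x_np_n)
\]
define the double ramification cycle $\DR_g(\bx,k)$ on $\Mbar_{g,n}$, and a finer class $\LDR_g(\bx,k)$ on its toroidal blowups. Cavalieri, Markwig, and Ranganathan~\cite{CMR} regard the finer class as an operator on the logarithmic Chow ring, and evaluate it on a piecewise polynomial called the branch polynomial. For $k=0$ the value is the double Hurwitz number. For every $k$ it is a weighted count of leaky tropical covers, and it is piecewise polynomial in $\bx$. Their paper poses two problems.

\begin{enumerate}[(i)]
\item {\bf The whole operator.} Find a graphical formula for the operator on all piecewise polynomials and descendant classes~\cite[Sections~1.2 and~2.6]{CMR}.
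\item {\bf Higher dimension.} Find a correspondence theorem for leaky tropical curves in $\RR^r$, in the manner of Mikhalkin's theorem~\cite[Section~1.2]{CMR}.
\end{enumerate}

The branch polynomial avoids two difficulties. It does not detect tropical covers that contract a subgraph, and it involves no self-intersection of boundary divisors. A general piecewise polynomial does both.

\subsection{Main results}\label{sec:results}
A \textit{leaky graph} $\Theta=(\Gamma,w)$ is a stable graph with an integer slope $w(h)$ on each flag. The legs have slopes $\bx$, the two flags of an edge have opposite slopes, and the slopes at a vertex $v$ sum to $k\chi_v$, where $\chi_v=2g(v)-2+\val(v)$. We call $\Theta$ a \textit{type} if it comes from a piecewise linear map from a tropical curve to $\RR$. Each vertex has an ordinary double ramification cycle $\DR_v$, defined by its genus and slopes. We write $\xi_\Gamma$ for the gluing map and $\pi$ for the projection from a blowup to $\Mbar_{g,n}$.

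An edge of slope zero is \textit{horizontal}; legs are not counted as edges. The vertices and horizontal edges form a graph whose components we call \textit{blocks}. The cone $\sigma_\Theta$ of maps of type $\Theta$ has as coordinates the heights $t_C\in\RR$ of the blocks, up to translation, and the lengths $\ell_e$ of the horizontal edges. The \textit{height lattice} is the lattice on which these coordinates are integral.

Our formula has one ingredient for each of the two difficulties. First, number and orient the horizontal edges of $\Theta$ arbitrarily. A \textit{resolution} $\Theta'\to\Theta$ replaces each vertex by a leaky graph with the same genus and leg slopes, subject to three conditions.
\begin{enumerate}
\item[(R1)] The new edges have nonzero slope.
\item[(R2)] The edges of each block form a spanning tree of the preimage of that block.
\item[(R3)] Orient the fundamental cycle of a new edge so that this edge has positive slope. The cycle contains horizontal edges, and traverses the highest numbered one positively.
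\end{enumerate}
If all blocks are trees, the only resolution is the identity.

Second, let $P$ be a piecewise polynomial. Triangulate $\sigma_\Theta$ so that $P$ is a polynomial $P_\tau$ on each maximal cone $\tau$, and let $y_\tau$ be the product of the coordinates of $\tau$, normalized by the height lattice. The rational function $\sum_\tau P_\tau/y_\tau$ has a canonical \textit{polynomial part} $R_\Theta(P)$. It is a polynomial in $t$ and $\ell$, computed by the elementary recursion~\eqref{eq:recursion}.

\begin{maintheorem}\label{thm:A}
For every piecewise polynomial $P$ on a subdivision of $\cM^\trop_{g,n}$,
\[
\pi_\star\big(P\cdot\LDR_g(\bx,k)\big)=\sum_{\Theta}\ \sum_{\Theta'\to\Theta}\frac{\prod_e|w(e)|}{|\Aut\Theta|\,|\Aut(\Theta'/\Theta)|}\ \xi_{\Gamma'\star}\Big(R_\Theta(P)\cdot\prod_{v\in\Gamma'}\DR_v\Big).
\]
The sums run over types and their resolutions, and $e$ runs over the non-horizontal edges of $\Theta'$. The polynomial $R_\Theta(P)$ is evaluated at
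\[
t_C=-k\,\frac{\sum_{v\in C}\kappa_1(v)}{\sum_{v\in C}\chi_v},\qquad \ell_{\{h,h'\}}=-\psi_h-\psi_{h'}.
\]
Suppose moreover that $P$ has degree $j$, and that its expression in $t$ and $\ell$ depends on the slopes only through their signs on the edges. Then the class is piecewise polynomial in $(\bx,k)$, of degree at most $2g+j$.
\end{maintheorem}

The right hand side involves no blowups. Multiplying by descendants and taking degrees solves problem~(i). For $k=0$ the $\kappa$ classes drop out, and all vertex integrals are given by the formula of Buryak--Shadrin--Spitz--Zvonkine~\cite{BSSZ}. For $k\neq0$ they are given by Pixton's formula~\cite{BHPSS}. If $k=0$ and $P$ depends only on the heights, then no vertex integrals remain and the answer is a sum over trivalent graphs, see Corollary~\ref{cor:heights}.

Our second result is a closed formula for the degree of $\LDR_g(\bx,k)$ on every stratum of complementary dimension. These degrees are the weights of its tropicalization. The cones in question have dimension $2g-3+n$, and they need not be maximal among the $\sigma_\Theta$.

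Call a flag \textit{outer} if it is not half of a horizontal edge. Call a vertex \textit{simple} if it is trivalent of genus $0$ or univalent of genus $1$. Define a number $\mu(C)$ for each block $C$ as follows.

\begin{itemize}
\item If $C$ is a tree of simple vertices, of which $s$ have genus $1$, then $\mu(C)=(-1/24)^s$. This includes a single simple vertex.
\item If $k=0$, we also allow vertices of genus $0$ with $j\geq2$ horizontal flags and exactly two outer flags, of slopes $\pm a$. Separating the horizontal flags at all such vertices must turn $C$ into a tree. Each such vertex contributes a further factor $|a|^{j-1}$.
\item If $k\neq0$, we also allow the blocks in the table. All their vertices have genus $0$, and those not mentioned are trivalent in $\Gamma$.
\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c}
topological type of $C$ & special vertices & $\mu(C)$\\ \hline
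circle & one vertex with two outer flags, of slopes $k\pm a$ & $|a|$\\
circle with a tail & the branch vertex, with one outer flag & $|k|$\\
theta or dumbbell & the two branch vertices, with one outer flag each & $k^2$\\
figure eight & the branch vertex, with one outer flag & $2k^2$
\end{tabular}
\end{center}
In all other cases $\mu(C)=0$. Let $m_\Theta$ be the product of $|w(e)|$ over the non-horizontal edges, divided by the index in the height lattice of the lattice of integral edge lengths.

\begin{maintheorem}\label{thm:B}
Take a unimodular subdivision of $\cM_{g,n}^\trop$ in which each $\sigma_\Theta$ is a union of cones. Let $\tau$ be a cone of dimension $2g-3+n$, and let $V_\tau$ be its closed stratum, with the dual graph labelled. If $\tau$ lies in a cone $\sigma_\Theta$ of the same dimension, then
\[
\int_{V_\tau}\LDR_g(\bx,k)=m_\Theta\prod_{C}\mu(C).
\]
Otherwise the integral is zero.
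\end{maintheorem}

The cones used in~\cite{CMR}, including those that give the lower genus Hurwitz numbers, only have blocks of the first kind.

For problem~(ii), replace $k$ by a vector $K\in\ZZ^r$ and let the slopes lie in $\ZZ^r$. The class $\LDR_g(\bx,K)$ is the product of the $r$ classes of the coordinates. It has dimension $d=(3-r)g-3+n$. Let $t_i\in\RR^r$ be the position of the vertex carrying the leg $i$. An \textit{evaluation function} is a function $\sum_i\langle u_i,t_i\rangle$, where the $u_i$ are integral covectors with $\sum u_i=0$ and $\langle u_i,x_i\rangle=0$. Fixing the values of such functions imposes point and line conditions, and their higher dimensional analogues, up to translation.

\begin{maintheorem}\label{thm:C}
Let $f=(f_1,\ldots,f_d)$ be evaluation functions and let $q\in\RR^d$ be general. Then
\[
\deg\Big(\prod_{j=1}^d\max(0,f_j)\cdot\LDR_g(\bx,K)\Big)=\sum_{\substack{\dim\sigma_\Theta=d\\ q\in f(\sigma_\Theta)}}\frac{|\det f|_{\sigma_\Theta}|}{|\Aut\Theta|}\,\omega(\Theta),
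\]
where the determinant is taken on the lattice of integral edge lengths. The weight $\omega(\Theta)$ is computed by the finite tropical recursion~\eqref{eq:displacement} from the weights of single vertices with $\val(v)=3+(r-3)g(v)$. Such a vertex has weight
\begin{enumerate}[(i)]
\item $1$ in genus $0$;
\item $-D^2/24$ in genus $1$, where $D$ is the gcd of the minors of size $r-1$ of the matrix with columns $w(h)-K$;
\item $|K|^4/720$ in genus $2$ when $r=2$, where $|K|$ is the lattice length.
\end{enumerate}
\end{maintheorem}

This list is exhaustive in the plane in every genus, and in every dimension when $g\leq1$. Proposition~\ref{prop:plane} gives a product formula for non-superabundant plane curves through points.

\subsection{Earlier work and remaining questions}
The closest earlier result is due to Cavalieri--Markwig--Schmitt~\cite{CMS}. They extend the correspondence of~\cite{CMR} to one branch class in each codimension, multiplied by descendants, with ordinary double ramification integrals at the vertices. Their graphs have no horizontal edges. Further formulas for leaky numbers and their variants appear in~\cite{AKL,CMS2,HK}. The formula of~\cite{HMPPS} computes any individual value of the operator after a choice of stability condition, but it is not a count of leaky covers.

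Our proofs pass through a splitting formula for strata, Proposition~\ref{prop:displacement}, and we claim no novelty for its mechanism. It is an instance of the displacement rule of Fulton--Sturmfels~\cite{FS}, which Wu brought into logarithmic Gromov--Witten theory~\cite{Wu}. The case of a single horizontal loop is contained in the loop formula of Zvonkine and Spelier~\cite{Sp}. See~\cite{HHS} for general splitting theorems. Polynomial parts with respect to an inner product come from the work of Pommersheim--Thomas, Berline--Vergne, and Guo--Paycha--Zhang~\cite{PT,BV,GPZ}. A related expansion of piecewise polynomials is used in~\cite{Joh}. For the tropicalization of cycles on toroidal spaces see~\cite{Gro}. For $K=0$, correspondence theorems go back to~\cite{Mik,NS}, and genus one has recently been treated in~\cite{CK,Koy}.

We do not evaluate the vertex weights of genus at least $2$ when $r\geq3$. They remain as inputs to Theorem~\ref{thm:C}. All our counts are virtual.

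\section{Leaky types and their strata}

We work over $\CC$, with rational Chow groups. We allow any rank from the start. Let $N=\ZZ^r$, $K\in N$, and $\bx\in N^n$ with $\sum x_i=\chi K$.

\subsection{Tropical moduli}
Leaky graphs are defined as above, with slopes in $N$. The slope $w(h)$ is measured towards the vertex of $h$. For an oriented edge $e$, we write $w(e)$ for the slope of the flag at its head. If $E$ is the edge set of $\Gamma$, define
\[
A_\Theta:\ZZ^E\to H^1(\Gamma,N),\qquad \ell\mapsto[e\mapsto\ell_e\,w(e)].
\]
Let $L_\Theta$ be the kernel of $A_\Theta$. Let $m_\Theta$ be the order of the torsion in its cokernel, and let $Q_\Theta$ be the cokernel modulo torsion. We check in~\eqref{eq:index} that this agrees with the earlier definition of $m_\Theta$. We say $\Theta$ is \textit{superabundant} if $Q_\Theta\neq0$.

A vector $\ell\in L_\Theta\otimes\RR$ determines positions $t_v\in N_\RR$, up to translation, by $t_{\mathrm{head}(e)}-t_{\mathrm{tail}(e)}=\ell_ew(e)$. Put $\sigma_\Theta=(L_\Theta\otimes\RR)\cap\RR^E_{\geq0}$. Then $\Theta$ is a \textit{type} when $\sigma_\Theta$ contains a vector with all entries positive. There are finitely many types, a metric on $\Gamma$ belongs to at most one of them, and the faces of $\sigma_\Theta$ are cones of types obtained by contracting edges~\cite{Hol}. These cones form a complex $\DR^\trop\hookrightarrow\cM_{g,n}^\trop$. In contrast with~\cite{CMR}, we do not subdivide it according to the order of the vertices.

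\subsection{Subdivisions and strata}
A subcomplex of a subdivision of $\cM^\trop_{g,n}$ defines a toroidal modification $X\to\Mbar_{g,n}$. Let $\tau$ be one of its cones, with graph $\Gamma$. Put $\Mbar_\Gamma=\prod_v\Mbar_{g(v),\val(v)}$, with interior $\cM_\Gamma$. The smoothing parameters of the nodes define a $\Gm^E$-torsor over $\cM_\Gamma$. Its quotient $O_\tau$ by the subtorus determined by the span of $\tau$ is locally closed in $\Mbar_\Gamma\times_{\Mbar_{g,n}}X$. The closure $V_\tau$ of $O_\tau$ has maps
\[
p_\tau:V_\tau\to\Mbar_\Gamma,\qquad\iota_\tau:V_\tau\to X.
\]
The second is finite of degree $|\Aut(\Gamma,\tau)|$ onto the closed stratum of $\tau$.

A function $f$ that is linear on each cone has a divisor class $[f]$, whose coefficient along a boundary divisor is the value of $f$ at the primitive generator of its ray. If $f$ is only given on the cones containing $\tau$, it is a rational section of the characteristic sheaf over $V_\tau$ and still has a class $[f]$ on $V_\tau$. These classes are compatible with pullback. See~\cite{HS,MR} for this dictionary and its extension to piecewise polynomials.

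\subsection{The logarithmic cycle and its weights}
Let $J\to\Mbar_{g,n}$ be the $r$-th fiber power of the universal Jacobian of multidegree zero. The tuple of line bundles
\[
\cL=\omega_{\mathsf{log}}^{K}\big(-\textstyle\sum x_ip_i\big)
\]
defines a section $\aj$ over $\cM_{g,n}$. Let $U$ be the modification defined by $\DR^\trop$. Holmes~\cite{Hol} proves for $r=1$ that $U$ is the normalization of the closure of this section in $J$. The case of general $r$ follows, since $U$ is the normalized main component of the fiber product of the modifications for the $r$ coordinates. In particular, $\aj:U\to J$ is finite.

Choose a unimodular subdivision in which each $\sigma_\Theta$ is a union of cones. It gives a smooth blowup $\pi:\Mt\to\Mbar_{g,n}$, an open set $\Ut\subset\Mt$, and a proper map $\rho:\Ut\to U$. The preimage $Z\subset\Ut$ of the zero section is proper, and carries the class $[Z]^\vir=0^![\Ut]$. Its pushforward to $\Mt$ is $\LDR=\LDR_g(\bx,K)$, see~\cite{HS,MR}. The model in~\cite{CMR} is proper and birational over $U$, and gives the same intersection numbers. We put $\DR_g(\bx,K)=\pi_\star\LDR$. Gysin maps commute with proper pushforward, so
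\begin{equation}\label{eq:basic}
\pi_\star(\gamma\cdot\LDR)=0^\star\aj_\star\rho_\star(\gamma\cap[\Ut])\qquad\text{for }\gamma\in\CH^\star(\Mt).
\end{equation}

\begin{definition}
For a type $\Theta$, let $O_\Theta\subset V_\Theta$ be the strata over $U$ attached to $\sigma_\Theta$. Let $J_\Gamma$ be the pullback of $J$ to $\Mbar_\Gamma$. The map $\aj:V_\Theta\to J_\Gamma$ is finite. The \textit{weight} of $\Theta$ is
\[
W_\Theta=0^\star\aj_\star[V_\Theta]\in\CH_{d-\dim\sigma_\Theta}(\Mbar_\Gamma).
\]
If $\dim\sigma_\Theta=d$, we put $\omega(\Theta)=\deg W_\Theta$.
\end{definition}

The type with no edges has weight $\DR_g(\bx,K)$. The weights determine the operator on the entire logarithmic Chow ring.

\begin{proposition}\label{prop:strata}
The classes $\iota_{\tau\star}p_\tau^\star\alpha$, for $\alpha\in\CH^\star(\Mbar_\Gamma)$, span $\CH^\star(\Mt)$. If $\tau$ lies in a cone $\sigma_\Theta$ of the same dimension, then
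\[
\pi_\star(\iota_{\tau\star}p_\tau^\star\alpha\cdot\LDR)=\xi_{\Gamma\star}(\alpha\cap W_\Theta).
\]
Otherwise the left hand side vanishes.
\end{proposition}

\begin{proof}
The Chow group of the torus torsor $O_\tau$ is spanned by pullbacks from $\Mbar_\Gamma$, so the first claim follows by excision. If $\tau$ is not contained in $\DR^\trop$, its stratum misses $\Ut$. Otherwise the relative interior of $\tau$ lies in that of some $\sigma_\Theta$. The part of $V_\tau$ over $\Ut$ maps properly to $V_\Theta$, extending the quotient map $O_\tau\to O_\Theta$. This quotient is an isomorphism if $\dim\tau=\dim\sigma_\Theta$, and has positive dimensional fibers if not. Now apply~\eqref{eq:basic} and the projection formula.
\end{proof}

From now on, $V_\tau$ denotes the stratum over $\Ut$.

\subsection{The Abel--Jacobi map in coordinates}
We need an analytic form of the construction in~\cite{Hol}. Let $\Delta$ be a small deformation space of a curve with dual graph $\Gamma$, whose nodes have equations $u_hu_{h'}=z_e$. Cover the family by one open set for each node and one for each vertex, overlapping in an annulus for each flag of an edge. Constant transition functions on the annuli give a homomorphism $H^1(\Gamma,N\otimes\CC^\star)\to J(\Delta)$. On the central fiber it is the inclusion of the toric part of $J$.

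\begin{lemma}\label{lem:local}
For every leaky graph $\Theta=(\Gamma,w)$ there is a holomorphic section $a_\Theta$ of $J$ over $\Delta$ such that
\[
\aj=a_\Theta\cdot z^{A_\Theta}
\]
over the locus of smooth curves. Where a given set of nodes persists, $a_\Theta$ restricts on the components of the partial normalization to the corresponding sections for the pieces of $\Theta$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the tuple of line bundles with transition functions $u_h^{w(h)}$, glued in the direction that gives $\cO(-\sum w(h)q_h)$ on the normalized central fiber. Here the $q_h$ are the preimages of the nodes. By the leaky condition, $a_\Theta=\cL\otimes\mathcal T$ has multidegree zero. Its construction is compatible with partial normalization.

Where $z_e\neq0$, the function $u_h$ is invertible on the whole open set of the node, and $u_{h'}^{w(h')}=u_h^{w(h)}z_e^{-w(h)}$. After a change of trivialization, the two transition functions become the constants $1$ and $z_e^{-w(h)}$. Hence $\mathcal T=z^{\pm A_\Theta}$, with a universal sign. We fix the identification of the torus so that the sign is negative.
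\end{proof}

\subsection{Linear relations}
Normalize the positions by $t_1=0$. The vertex positions define a piecewise linear function $t$ on the universal curve over $\Ut$, which we take to be constant on the legs. The associated twist $\cL(t)$ has multidegree zero and represents $\aj$~\cite{MW}. Over a boundary divisor, the twist has multiplicity $t_v$ along the component $v$. Over $Z$, the bundle $\cL(t)$ is pulled back from the base. Let $\beta\in\CH^1(Z)\otimes N$ be its class there.

Let $\tau$ be a cone with graph $\Gamma$. A tropical curve in a cone containing $\tau$ contracts to $\Gamma$. For $v\in\Gamma$, define its \textit{center of mass}
\[
\bar t_v=\frac1{\chi_v}\sum_{v'\mapsto v}\chi_{v'}t_{v'}.
\]
The following relations refine those of~\cite[Proposition~3.1]{CSS} and~\cite[Proposition~4.2]{CMS}.

\begin{lemma}\label{lem:relations}
On $[Z]^\vir$ we have $x_i\psi_i+[t_i]=\beta$ for every leg $i$. On $0^![V_\tau]$ we have $K\kappa_1(v)/\chi_v+[\bar t_v]=\beta$ for every vertex $v$.
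\end{lemma}

\begin{proof}
The first relation is the restriction of $c_1(\cL(t))$ to the marking $p_i$.

For the second, let $C_v\to V_\tau$ be the family of curves at $v$. We push $c_1(\cL(t))\,c_1(\omega_{\mathsf{log}})$ forward from $C_v$. Since $\omega_{\mathsf{log}}$ is trivial along the special points, $\cL$ contributes $K\kappa_1(v)$. Choose a flag $h$ at $v$, and let $t_h$ be the position of the component that carries it. The divisor of $t-t_h$ on $C_v$ is supported on the special points and on the components $v'$ over boundary divisors. On the latter its multiplicity is $t_{v'}-t_h$. As $\omega_{\mathsf{log}}$ has degree $\chi_{v'}$ on $v'$, the twist contributes $\chi_v[t_h]+\chi_v[\bar t_v-t_h]$. The pushforward is therefore $K\kappa_1(v)+\chi_v[\bar t_v]$. After applying $0^!$, it is also $\chi_v\beta$.
\end{proof}

\section{The weights of the cones}

We first reduce the weight of a type to weights at its vertices. We then solve the recursion in rank one and deduce Theorem~\ref{thm:B}.

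\subsection{Displacement}
Fix a type $\Theta$. Choose a type $\Theta_v$ for the genus and slopes of each vertex $v$. Inserting these gives a leaky graph $\Theta'$, which need not be a type. Let $F$ be its set of new edges. There is an exact sequence
\begin{equation}\label{eq:sequence}
0\to H^1(\Gamma,N)\to H^1(\Gamma',N)\to\textstyle\bigoplus_vH^1(\Gamma_v,N)\to0.
\end{equation}
The map $A_{\Theta'}$ sends $\bigoplus L_{\Theta_v}\subset\ZZ^F$ into the first term, and so induces
\[
\ev:\textstyle\bigoplus_vL_{\Theta_v}\to Q_\Theta.
\]
A vector $\epsilon\in Q_\Theta$ is \textit{generic} if it lies in the real span of the image of $\ev$ only for tuples $(\Theta_v)$ where $\ev\otimes\QQ$ is surjective.

\begin{proposition}\label{prop:displacement}
For generic $\epsilon$,
\begin{equation}\label{eq:displacement}
W_\Theta=m_\Theta\sum_{(\Theta_v)}\frac{|\det\ev|}{\prod_v|\Aut\Theta_v|}\ \prod_v\xi_{\Gamma_v\star}W_{\Theta_v}.
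\end{equation}
The sum runs over the tuples such that $\ev\otimes\QQ$ is an isomorphism and $\epsilon\in\ev(\prod\sigma_{\Theta_v})$. In particular, $W_\Theta=m_\Theta\prod_v\DR_v$ if $Q_\Theta=0$.
\end{proposition}

\begin{proof}
We degenerate the cycle $\aj_\star[V_\Theta]$ before intersecting with the zero section, so no virtual classes occur.

\noindent{\sc A torsor.} Let $J'$ and $U'$ be the products of the spaces $J$ and $U$ of the vertices. Restriction to the partial normalization is a torsor $\nu:J_\Gamma\to J'$ under $T=H^1(\Gamma,N)\otimes\Gm$. Then $\cP=U'\times_{J'}J_\Gamma$ is a $T$-torsor over $U'$, and is finite over $J_\Gamma$.

The monomial $z^{A_\Theta}$ is a unit along $O_\Theta$, so Lemma~\ref{lem:local} holds there by continuity. It shows that $\aj$ maps $O_\Theta$ to $\cP$ over $\cM_\Gamma$. This map is equivariant for the homomorphism of tori induced by $\ZZ^E/L_\Theta\to H^1(\Gamma,N)$. The homomorphism has kernel of order $m_\Theta$. Let $T_0$ be its image, so that $T/T_0=Q_\Theta\otimes\Gm$. If $X\subset\cP$ is the closure of the image of $O_\Theta$, then $\aj_\star[V_\Theta]$ is the pushforward of $m_\Theta[X]$.

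\noindent{\sc The local model.} Consider a point of $U'$ in the stratum of a tuple $(\Theta_v)$, and put $\sigma=\prod\sigma_{\Theta_v}\subset\RR^F$. Near this point, $U'$ is an analytic open subset of the product of the toric variety $Y_\sigma$ with a smooth factor. We omit the smooth factor from the notation. Split~\eqref{eq:sequence}, and write the restriction of $A_{\Theta'}$ to $\ZZ^F$ as $(B,\bigoplus A_{\Theta_v})$.

The monomials $z^{A_{\Theta_v}}$ are units on $Y_\sigma$. By Lemma~\ref{lem:local}, the product $a_{\Theta'}\prod_vz^{A_{\Theta_v}}$ is a local section of $\cP$. Use it to trivialize $\cP$. The formula $\aj=a_{\Theta'}z^{A_{\Theta'}}$ extends to $O_\Theta$, because $A_{\Theta'}$ restricts to $A_\Theta$ on $\ZZ^E$. Hence $X/T_0$ is the closure of the graph of $z^B$ in $Y_\sigma\times(T/T_0)$. From here on we regard $B$ as a map to $Q_\Theta$. It agrees with $\ev$ on $\sigma$.

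\noindent{\sc The limit.} Translate $X$ by $\lambda^{-\epsilon}$, for $\lambda\in\Gm$, and take the closure of this family in $\cP\times\mathbb A^1$. Its fiber over $0$ is rationally equivalent to $X$. In the local model, the normalization of the family modulo $T_0$ is the toric variety of the cone
\[
\{(\ell,c)\in\sigma\times\RR_{\geq0}:\ev(\ell)=c\,\epsilon\}.
\]
Its rays with $c>0$ correspond to the vertices of the polyhedron $\sigma\cap\ev^{-1}(\epsilon)$. By genericity, these correspond to the faces $\sigma'$ of $\sigma$ such that $\epsilon\in\ev(\sigma')$ and $\ev$ is an isomorphism on the span of $\sigma'$.

Let $L'$ be the lattice of such a face, and let $(\ell_0,c_0)$ be the primitive vector of the ray. Then $c_0$ is the order of $\epsilon$ in $Q_\Theta/\ev(L')$. The function $\lambda$ vanishes to order $c_0$ along the divisor of the ray. This divisor maps onto the product of $T/T_0$ with the stratum of $\sigma'$. The degree of this map is the order of the cokernel of
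\[
\ZZ^F\oplus\ZZ\to\ZZ^F/L'\oplus Q_\Theta,\qquad(\ell,c)\mapsto(\ell,B\ell-c\,\epsilon),
\]
which is $[Q_\Theta:\ev(L')+\ZZ\epsilon]$. The product of this degree with $c_0$ is $[Q_\Theta:\ev(L')]$. Therefore, in the Chow group of $\cP$,
\[
[X]=\sum_{(\Theta_v)}\frac{|\det\ev|}{\prod_v|\Aut\Theta_v|}\ \iota_\star\Big[\cP\times_{U'}\prod_vV_{\Theta_v}\Big].
\]
The pushforward of the last bracket to $J_\Gamma$ is $\nu^\star$ of the pushforward of $[\prod V_{\Theta_v}]$ to $J'$. Since $\nu$ is smooth and preserves zero sections, we have $0^\star\nu^\star=0^\star$, and~\eqref{eq:displacement} follows.
\end{proof}

\subsection{Resolutions in rank one}
Let $r=1$, and let $H\subset\Gamma$ be the union of the blocks. The image of $A_\Theta$ has finite index in the kernel of $H^1(\Gamma,\ZZ)\to H^1(H,\ZZ)$, so $Q_\Theta=H^1(H,\ZZ)$. Let $\Lambda_\Theta$ be the height lattice. Taking height differences gives a map
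\[
\Lambda_\Theta\to\textstyle\bigoplus_{w(e)\neq0}\ZZ/w(e).
\]
Its kernel is $L_\Theta$, and its cokernel is the torsion in the cokernel of $A_\Theta$. Thus
\begin{equation}\label{eq:index}
m_\Theta\,[\Lambda_\Theta:L_\Theta]=\prod_{w(e)\neq0}|w(e)|.
\end{equation}

\begin{proposition}\label{prop:resolution}
In rank one,
\[
W_\Theta=m_\Theta\sum_{\Theta'\to\Theta}\frac{\prod_{e\ \mathrm{new}}|w(e)|}{|\Aut(\Theta'/\Theta)|}\ \xi_\star\prod_{v\in\Gamma'}\DR_v,
\]
where the sum runs over resolutions and $\xi:\Mbar_{\Gamma'}\to\Mbar_\Gamma$ is the gluing map.
\end{proposition}

\begin{proof}
Let $\epsilon$ be the class of the cochain with value $2^j$ on the $j$-th horizontal edge. Given a tuple $(\Theta_v)$, let $H'\subset\Gamma'$ be the preimage of $H$. Let $A':\ZZ^F\to H^1(H',\ZZ)$ be the map induced by $A_{\Theta'}$. Then $\ev$ is the restriction of $A'$ to the preimage of $H^1(H,\ZZ)$.

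The real image of $A'$ consists of the classes that vanish on all cycles made of edges of slope zero. A nonempty signed sum of distinct powers of $2$ is nonzero. So if $\epsilon$ is in this image, no simple cycle of slope zero edges contains an edge of $H$. All of $H^1(H,\RR)$ is then in the image. Hence $\epsilon$ is generic.

Suppose $\ev\otimes\QQ$ is an isomorphism. A new horizontal edge would give a vector in its kernel, so (R1) holds. It follows that $Q_{\Theta_v}=0$ and $W_{\Theta_v}=m_{\Theta_v}\prod_{v'}\DR_{v'}$. Given (R1), the snake lemma shows that $\ev\otimes\QQ$ is an isomorphism exactly when $A'\otimes\QQ$ is, and that in this case
\[
|\det\ev|\prod_vm_{\Theta_v}=|\det A'|.
\]
The map $A'\otimes\QQ$ is an isomorphism exactly when the old edges form a spanning tree of each component of $H'$. This is (R2). In the basis dual to the oriented fundamental cycles $\gamma_e$, the map $A'$ is diagonal with entries $|w(e)|$. The solution of $A'\ell=\epsilon$ is $\ell_e=\epsilon(\gamma_e)/|w(e)|$, and its positivity is (R3). Conversely, for a resolution this positive solution shows that each $\Theta_v$ is a type. Now apply Proposition~\ref{prop:displacement}.
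\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
By Proposition~\ref{prop:strata}, we must compute $\omega(\Theta)$. The class $\DR_v$ has dimension $\chi_v-1\geq0$. Since $W_\Theta$ has dimension zero, every vertex of a resolution is simple. The degree of $\DR_v$ is then $1$ in genus $0$, and $-\int_{\Mbar_{1,1}}\lambda_1=-1/24$ in genus $1$. The sum in Proposition~\ref{prop:resolution} factors over the blocks, so we fix a block $C$ and show that its factor is $\mu(C)$.

Call a splitting of the vertices of $C$ into simple vertices a \textit{candidate} if it satisfies (R1) and (R2) and the inserted graphs are types. Its \textit{cone} is the image under $\ev$ of $\prod\sigma_{\Theta_v}$ in $H^1(C,\RR)$. Up to a global sign, this cone records the possible height differences between the two ends of the old edges. A candidate is a resolution when its cone contains $\epsilon$. We list the candidates, and show that their cones tile $H^1(C,\RR)$ whenever there are any. Exactly one of them is then a resolution.

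If the spanning tree is a single vertex, a new edge would be a loop of nonzero slope. This cannot occur in a type, so $C$ is a simple vertex. Assume from now on that the tree has an edge.

\smallskip
\noindent{\sc The case $k=0$.} Every vertex of a candidate has a horizontal flag. A vertex that meets a new edge therefore has slopes $(0,a,-a)$ with $a\neq0$. A nontrivial inserted graph is a coherently directed chain or cycle of such vertices, and a directed cycle cannot occur in a type. So a vertex of $C$ that is split has genus $0$, two outer flags of slopes $\pm a$, and $j\geq2$ horizontal flags. All other vertices are simple. Condition (R2) says that separating the horizontal flags at the split vertices turns $C$ into a tree.

The candidates are the choices of an order of the horizontal flags at each split vertex. They identify $H^1(C,\RR)$ with the product of the spaces $\RR^j/\RR(1,\ldots,1)$, and their cones are the products of chambers of the braid arrangements. These tile the space. Each chain has $j-1$ edges of slope $|a|$, which gives $\mu(C)$.

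\smallskip
\noindent{\sc The case $k\neq0$.} The slopes at a simple vertex sum to $k$. A vertex on the tree is therefore trivalent and has at most two horizontal flags, so the tree is a path. An interior vertex has one further flag, of slope $k$. Each of the two ends has two further flags, whose slopes sum to $k$.

The flags of a new edge have opposite slopes. Thus no new edge joins two interior vertices, and at most one joins the two ends. An end that is joined to an interior vertex has slopes $(0,-k,2k)$, so it is joined to only one. If both ends are joined to interior vertices, they are not joined to each other, since both remaining flags have slope $2k$. Five possibilities are left.

\begin{enumerate}[(i)]
\item There is no new edge. Then $C$ is a path of trivalent vertices, with factor $1$.
\item One new edge joins the ends. Then $C$ is a circle with one four-valent vertex, whose outer slopes are $k\pm a$, and the new edge has slope $|a|$. If $a\neq0$, the two splittings that separate the horizontal flags give the two rays of $H^1(C,\RR)$. If $a=0$ there is no candidate. The factor is $|a|$.
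\item One new edge joins an end to an interior vertex. Then $C$ is a circle with a tail. The outer flag of the branch vertex is split off with one of the two flags of the circle. The two choices give opposite rays, and the factor is $|k|$.
\item Both ends are joined to interior vertices. Then $C$ is a dumbbell or a theta graph, and there are two new edges of slope $|k|$. For the dumbbell, the cones are the four quadrants, by~(iii). For the theta graph, write $H^1(C,\RR)=\RR^3/\RR(1,1,1)$, with one basis vector $e_i$ for each strand. A candidate splits off a strand $i$ with the outer flag at one branch vertex, and a strand $j\neq i$ with the outer flag at the other. Its cone is spanned by $e_i$ and $-e_j$. These six cones tile the plane. In both cases the factor is $k^2$.
\item The ends are joined, and one of them is also joined to an interior vertex. Then $C$ is a figure eight. Its branch vertex is split into a directed chain of three vertices, with edges of slopes $|k|$ and $2|k|$. The first vertex carries one flag of each loop. The second carries one of the remaining horizontal flags, and the third carries the other together with the outer flag. There are eight such splittings. The height differences along the two loops are $\pm s$ and $\pm(s+s')$, in either order, with $s,s'\geq0$. These eight cones tile the plane, and the factor is $2k^2$.
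\end{enumerate}
In every case the inserted graphs are trees with labelled legs, and have no automorphisms. \qed

\section{The operator on piecewise polynomials}

We expand a piecewise polynomial as a sum of decorated strata of $U$. The expansion depends on a Euclidean structure on the cones. We choose one for which Lemma~\ref{lem:relations} identifies the decorations.

\subsection{Polynomial parts}
Let $\sigma$ be a rational cone spanning a Euclidean space with a lattice $L$. For a simplicial cone $\tau$ of full dimension, let $y_\tau$ be the product of linear forms that cut out $\tau$, scaled to have determinant $\pm1$ on $L$. The function $1/y_\tau$ is additive under subdivision of $\tau$~\cite{Bri}. For a piecewise polynomial $P$ on $\sigma$, the rational function
\[
I(P)=\sum_\tau P_\tau/y_\tau
\]
is therefore independent of the triangulation.

A \textit{polar fraction} is a function $(h\circ\pr_S)/(y_1\cdots y_c)$ with $c\geq1$. Here the $y_i$ are independent linear forms with common kernel $S$, the map $\pr_S$ is the orthogonal projection, and $h$ is a polynomial on $S$. The next lemma is a special case of the decomposition in~\cite{GPZ}. We include a proof, as we need the recursion.

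\begin{lemma}\label{lem:polynomial-part}
There is a unique polynomial $R(P,L)$ such that $I(P)-R(P,L)$ is a sum of polar fractions.
\end{lemma}

\begin{proof}
Take a unimodular triangulation on whose cones $P$ is polynomial. For a cone $\tau$ of any dimension, let $y_\tau$ be the product of the coordinate functions of its rays. Define a polynomial $R_\tau$ on the span of $\tau$ inductively by
\begin{equation}\label{eq:recursion}
P_\tau=\sum_{\tau'\subseteq\tau}y_{\tau'}\cdot(R_{\tau'}\circ\pr_{\tau'}),
\end{equation}
where the sum is over all faces. This is possible because, by induction, $P_\tau$ minus the terms with $\tau'\neq\tau$ vanishes on each facet and so is divisible by $y_\tau$. For maximal $\tau$, dividing~\eqref{eq:recursion} by $y_\tau$ writes $P_\tau/y_\tau$ as $R_\tau$ plus polar fractions. So we may take $R(P,L)$ to be the sum of the $R_\tau$ over the maximal cones.

For uniqueness, we show that a sum of polar fractions that is a polynomial is zero. Let $G_S$ be the sum of the terms with kernel $S$. Suppose that some $G_S$ is nonzero. Choose such an $S$ minimal under inclusion, and let $c$ be its codimension. For general $u\in S$ and $u'\in S^\perp$, we have $G_S(u+\delta u')=\delta^{-c}G_S(u+u')\neq0$. If $S'\neq S$ and $G_{S'}\neq0$, then $S+S'$ has codimension less than $c$. So fewer than $c$ forms in each denominator of $G_{S'}$ vanish at $u$. The whole sum then has a pole at $\delta=0$, a contradiction.
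\end{proof}

If $P$ is homogeneous of degree $j$, then $R(P,L)$ is homogeneous of degree $j-\dim\sigma$, and it vanishes when this is negative. Replacing $L$ by a sublattice multiplies $R(P,L)$ by the index.

On the span of $\sigma_\Theta$ we use the positive definite form
\[
\sum_v\chi_v\,|t_v-\bar t\,|^2+\sum_{w(e)=0}\ell_e^2,\qquad\bar t=\frac1\chi\sum_v\chi_vt_v.
\]
Since $\chi_v$ is additive under contraction, face inclusions are isometric. In rank one we define $R_\Theta(P)=R(P|_{\sigma_\Theta},\Lambda_\Theta)$.

A linear function on $\sigma_\Theta$ extends by orthogonal projection to all cones containing $\sigma_\Theta$, and so has a divisor class on $V_\Theta$. In this way polynomials on $\sigma_\Theta$ act on $[V_\Theta]$.

\begin{proposition}\label{prop:expansion}
In every rank,
\[
\rho_\star(P\cap[\Ut])=\sum_\Theta\frac1{|\Aut\Theta|}\,\iota_{\Theta\star}\big(R(P|_{\sigma_\Theta},L_\Theta)\cap[V_\Theta]\big).
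\]
\end{proposition}

\begin{proof}
Both sides are unchanged by refinement. After two barycentric subdivisions, we may assume that the rays of each cone are distinct in the complex and determine the cone. Then~\eqref{eq:recursion} gives a global identity $P=\sum_\tau y_\tau\cdot(R_\tau\circ\pr_\tau)$ on $\DR^\trop$. The function $y_\tau$ is supported on the cones containing $\tau$, and its class is the closed stratum of $\tau$. Thus
\[
P\cap[\Ut]=\sum_\tau\frac1{|\Aut(\Gamma,\tau)|}\,\iota_{\tau\star}\big((R_\tau\circ\pr_\tau)\cap[V_\tau]\big).
\]
Let $\sigma_\Theta$ be the smallest cone of $\DR^\trop$ containing $\tau$. The projection $\pr_\tau$ factors through the projection to the span of $\sigma_\Theta$, so the decoration is pulled back from $V_\Theta$. As in Proposition~\ref{prop:strata}, the term is killed by $\rho_\star$ unless $\dim\tau=\dim\sigma_\Theta$, and in that case $V_\tau\to V_\Theta$ is birational. The group $\Aut\Theta$ permutes the maximal cones in $\sigma_\Theta$ with stabilizers $\Aut(\Gamma,\tau)$. Summing over these cones gives the formula.
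\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $r=1$. The orthogonal projection from a larger cone to the span of $\sigma_\Theta$ keeps the lengths of the horizontal edges of $\Theta$. It places each block at its center of mass
\[
t_C=\sum_{v\in C}\chi_v\bar t_v\Big/\sum_{v\in C}\chi_v.
\]
The class of $\ell_e$ is that of the smoothing line of the node, namely $-\psi_h-\psi_{h'}$. Apply Lemma~\ref{lem:relations} to a maximal cone $\tau$ in $\sigma_\Theta$. It shows that $t_C$ acts on $0^![V_\tau]$ as
\[
\beta-k\sum_{v\in C}\kappa_1(v)\Big/\sum_{v\in C}\chi_v.
\]
The class $\beta$ cancels, since polynomials on $\sigma_\Theta$ depend only on differences of heights. As $V_\tau\to V_\Theta$ is proper and birational, \eqref{eq:basic} and Proposition~\ref{prop:expansion} give
\[
\pi_\star(P\cdot\LDR)=\sum_\Theta\frac{[\Lambda_\Theta:L_\Theta]}{|\Aut\Theta|}\ \xi_{\Gamma\star}\big(R_\Theta(P)\cap W_\Theta\big),
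\]
with the stated substitutions. The graph sum follows from Proposition~\ref{prop:resolution} and~\eqref{eq:index}.

We turn to piecewise polynomiality. Precisely, we show that the class is polynomial on each relatively open face of the arrangement
\begin{equation}\label{eq:walls}
\sum_{i\in I}x_i=sk,\qquad I\subseteq\{1,\ldots,n\},\quad s\in\{0,\ldots,\chi\}.
\end{equation}
The \textit{shape} of a leaky graph is its stable graph together with the signs of the slopes on its edges. A leaky graph is a type when it has no directed cycle after the horizontal edges are contracted. This condition depends only on the shape. So do the conditions (R1)--(R3), the cone in the coordinates $(t,\ell)$, its Euclidean structure, and the height lattice. By hypothesis the same is true of $P$, and hence of $R_\Theta(P)$.

Group the terms of the graph sum by the shape of $\Theta'\to\Theta$. There are finitely many shapes. For each, we sum $\prod|w(e)|\prod\DR_v$ over the positive integer flows on the non-horizontal edges, with divergence $k\chi_v-\sum_{i\text{ at }v}x_i$ at $v$. These edges form an acyclic directed graph. We may allow flows with zero entries, since the summand vanishes on them.

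The class $\DR_v$ is a polynomial of degree at most $2g(v)$ in the slopes~\cite{Pix,Sp2}. The incidence matrix of a directed graph is totally unimodular. The sum of a polynomial over the lattice points of a flow polytope is therefore polynomial in the divergences on each closed chamber, and its degree exceeds that of the summand by at most the dimension of the polytope~\cite{BrV}. The chambers are cut out by the vanishing of the total divergence of sets of vertices. These hyperplanes are among those in~\eqref{eq:walls}.

Finally, let $b$ be the first Betti number of $\Gamma'$ and let $c$ be the number of blocks of $\Theta$. By (R2) there are $b+c-1$ non-horizontal edges. If $R_\Theta(P)\neq0$, then $c-1\leq\dim\sigma_\Theta\leq j$. The polytope has dimension at most $b$, so the total degree is at most $(b+j)+2(g-b)+b=2g+j$. \qed

\smallskip
Some hypothesis on $P$ is needed for polynomiality. On $\cM^\trop_{1,2}$, let $P=\min(\ell_1,\ell_2)$ on the cone of cycles with two edges, and $P=0$ elsewhere. For $\bx=(a,-a)$ with $a>0$, the formula gives $\frac12\sum_{i=1}^{a-1}\min(i,a-i)=\frac12\lfloor a^2/4\rfloor$.

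\subsection{Functions of the heights}
We say that $P$ \textit{depends only on the heights} if, on each $\sigma_\Theta$, it is independent of the lengths of the horizontal edges.

\begin{corollary}\label{cor:heights}
If $P$ depends only on the heights, then only types without horizontal edges contribute to Theorem~\ref{thm:A}. Suppose in addition that $k=0$ and $\bx\neq0$, that $e_i=0$ whenever $x_i=0$, and that $P$ is homogeneous with $\deg P+\sum e_i=2g-3+n$. Then
\[
\deg\Big(P\prod_i\psi_i^{e_i}\cdot\LDR_g(\bx,0)\Big)=\sum_\Theta\frac{\prod_e|w(e)|}{|\Aut\Theta|}\ R_\Theta\Big(P\prod_{x_i\neq0}\Big(\frac{\bar t-t_i}{x_i}\Big)^{e_i}\Big),
\]
where the sum runs over the trivalent types with no horizontal edges and all vertices of genus $0$.
\end{corollary}

\begin{proof}
The cone $\sigma_\Theta$ is the orthogonal product of a cone of heights and an orthant of horizontal lengths. So $I(P)$ is the corresponding function on the first factor, divided by $\prod\ell_e$. If there is a horizontal edge, this is a sum of polar fractions, and $R_\Theta(P)=0$.

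Let $k=0$. Lemma~\ref{lem:relations} for $\tau=\{0\}$ gives $x_i\psi_i=[\bar t-t_i]$, so the descendants may be absorbed into $P$. The polynomial $R_\Theta(P)$ is now evaluated at zero. It contributes only when $\dim\sigma_\Theta=\chi-1$, that is, when all vertices are simple. A univalent vertex would have slope zero, and is excluded.
\end{proof}

Thus the monodromy graphs that compute double Hurwitz numbers~\cite{CJM} also compute all of these integrals. For instance, in genus one with $\bx=(a,-a)$, the integral of $\psi_1$ is $\frac12\sum_{i=1}^{a-1}i(a-i)\cdot\frac1{2a}=(a^2-1)/24$.

For any $k$, the branch polynomial is the product of the gaps between consecutive heights when there are $\chi$ vertices, and is zero otherwise. On a type with $\chi$ vertices and no horizontal edges, its polynomial part is the number of total orders of the vertices compatible with the edges. This recovers the correspondence theorem of~\cite{CMR}.

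\begin{example}
Let $g=2$ and $\bx=(3k)$ with $k>0$. On graphs of first Betti number $2$, let $P$ be the sum of $\ell_e\ell_{e'}$ over the complements $\{e,e'\}$ of spanning trees. On other graphs let $P=0$. Its class is the stratum $\delta_{00}$ of irreducible curves with two nodes. Four families of types contribute.

\begin{enumerate}[(i)]
\item The horizontal figure eight has eight automorphisms, and contributes $2k^2/8$.
\item A horizontal loop, joined to the marked vertex by two edges of slopes $k\pm a$ with $0<a<k$, has $R_\Theta(P)=2k/(k^2-a^2)$ and two automorphisms. These types contribute $\sum_aka=k^2(k-1)/2$.
\item Two vertices at distance $s$, joined by three edges of slopes $a+b+c=k$, give a ray with $R_\Theta(P)=ks/abc$. We substitute $s=k\kappa_1/2$ on $\Mbar_{0,4}$. These types contribute $\binom{k-1}2k^2/12$.
\item A theta graph with the marking on one strand has slopes $a$, $b$, $c$, $2k-c$, where $a+b+c=k$. Here
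\[
R_\Theta(P)=\frac{2k(a+b)}{abc(2k-c)}-\frac k{2abc},
\]
and these types contribute $\binom{k-1}2k^2/4$.
\end{enumerate}
The total is $k^4/6+k^2/12$. This can be checked independently using Mumford's relation $\delta_{00}=120\lambda_2-\delta_{01}$~\cite{Mum}. The degree of $\DR_2(3k,k)$ on $\delta_{01}$ is $2k^2\cdot(-1/24)$, by splitting at the separating node. Its pairing with $\lambda_2$ is $k^4/720$, as we compute from Hain's formula below.
\end{example}

\section{Leaky curves in higher dimension}

A smooth curve in $Z$ carries a tuple of pluricanonical forms, unique up to scaling. An evaluation function is the tropicalization of a monomial in their leading coefficients at the markings. The conditions on the covectors $u_i$ say that this monomial is independent of the scaling and of local coordinates. The class $\prod\max(0,f_j)$ is the pullback of a point of $(\mathbb P^1)^d$ under $d$ such monomials.

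\subsection{Proof of Theorem~\ref{thm:C}}
Pair the first relation of Lemma~\ref{lem:relations} with $u_i$ and sum over $i$. This gives $[f_j]\cap[Z]^\vir=0$.

Choose a complete unimodular fan in $\RR^d$ that refines the orthants, and in which every $f(\sigma_\Theta)$ is a union of cones. Let $\eta$ be the maximal cone containing $q$. The piecewise polynomials $y_\eta$ and $\prod_j\max(0,q_j)$ on $\RR^d$ both represent a point of the associated toric variety. They therefore differ by an element of the ideal generated by the linear functions~\cite{Bri}. So we may replace $\prod\max(0,f_j)$ by $P=y_\eta\circ f$.

If $\dim\sigma_\Theta>d$, the polynomial part of $P$ vanishes for degree reasons. If $q\notin f(\sigma_\Theta)$, then $P$ vanishes on $\sigma_\Theta$. In the remaining case, $f$ is an isomorphism on the span of $\sigma_\Theta$ and $P$ is supported on the simplicial cone $f^{-1}(\eta)$. Then $I(P)$, computed with the lattice $L_\Theta$, is the constant $|\det f|$. The formula follows from Proposition~\ref{prop:expansion} and~\eqref{eq:basic}.

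Now take degrees in~\eqref{eq:displacement}. The dimensions of the $W_{\Theta_v}$ sum to zero, so a term vanishes unless they are all zero. If $\Gamma$ has an edge, the moduli space of curves at each vertex has smaller dimension than $\Mbar_{g,n}$. The recursion therefore terminates, at the degrees of the zero dimensional classes $\DR_v$. These have $\val(v)=3+(r-3)g(v)$. In genus $0$ the degree is $1$.

\smallskip
\noindent{\sc Genus one.} There are $r$ flags. The canonical bundle of a smooth genus one curve is trivial, so the Abel--Jacobi section is that of the slopes $w(h)-K$ with no twist. By~\eqref{eq:basic}, the class $\DR_v$ depends only on the closure of this section. The new slopes sum to zero. After an automorphism of $N$ their last coordinates vanish, and this coordinate contributes the excess class $-\lambda_1$. The class $\lambda_1$ is $1/24$ times the fiber of $\Mbar_{1,r}\to\Mbar_{1,1}$ over a smooth curve $\mathsf E$. This fiber maps birationally to $\mathsf E^{r-1}$. The other coordinates of $\aj$ define an endomorphism of $\mathsf E^{r-1}$ by an integer matrix of determinant $\pm D$. Its degree is $D^2$, so the weight is $-D^2/24$.

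\smallskip
\noindent{\sc Genus two in the plane.} There is one flag, of slope $3K$, and we may assume $K=(k,0)$. The second coordinate contributes $\lambda_2$, which vanishes outside compact type. On compact type, Pixton's formula~\cite{BHPSS} reduces to Hain's formula
\[
\DR_2(3k,k)=\tfrac12\theta^2,\qquad\theta=\tfrac12k^2(9\psi-\kappa_1-\delta_1).
\]
There we have $\kappa_1=12\lambda_1+\psi-\delta_1$ and $\delta_1=5\lambda_1$~\cite{Mum}, so $\theta=k^2(4\psi-6\lambda_1)$. On $\Mbar_{2,1}$ the classes $\lambda_2\psi^2$, $\lambda_2\lambda_1\psi$, and $\lambda_2\lambda_1^2$ have degrees $7/5760$, $1/2880$, and $0$~\cite{FP}. The weight is
\[
\frac{k^4}2\Big(\frac{16\cdot7}{5760}-\frac{48}{2880}\Big)=\frac{k^4}{720}.
\]
This completes the proof. \qed

\subsection{Plane curves through points}
Let $r=2$. Suppose that the first $m$ legs have slope zero, that the others have nonzero slope, and that $d=2m-2$. Let $f=(t_2-t_1,\ldots,t_m-t_1)$. Theorem~\ref{thm:C} then counts leaky plane curves through $m$ general points. Call a vertex \textit{marked} if it carries one of the first $m$ legs.

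\begin{proposition}\label{prop:plane}
Let $\Theta$ be a non-superabundant type with nonzero contribution. Each component of the complement of the marked vertices either has genus $0$ and one leg, or has genus $1$ and no leg. Orient each component towards its leg, its vertex of genus one, or its cycle. Then $|\det f|\,\omega(\Theta)$ is the product of the following factors:
\begin{enumerate}[(i)]
\item $|w_1\wedge w_2|$ for each unmarked vertex that is not on one of these cycles, where $w_1$ and $w_2$ are the slopes of its two incoming edges;
\item $-|w(h)-K|^2/24$ for each vertex of genus one, where $h$ is either of its flags and $|\cdot|$ is the lattice length;
\item $\big|\prod_i(a_{i+1}\wedge c_i)-\prod_i(a_i\wedge c_i)\big|$ for each of these cycles, where $a_i$ is the slope entering the cycle at its $i$-th vertex and $c_i$ is the slope from that vertex to the next.
\end{enumerate}
\end{proposition}

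\begin{proof}
By Proposition~\ref{prop:displacement}, $\omega(\Theta)$ is $m_\Theta$ times the product of the vertex weights, and every vertex has $g(v)+\val(v)=3$. Fix the marked vertices, and consider the equations $t_{\mathrm{head}(e)}-t_{\mathrm{tail}(e)}=\ell_ew(e)$ in the lengths and the remaining positions. By the snake lemma, the determinant of this system is $\pm m_\Theta\det f$.

The system is a direct sum over the components, so each summand must be square. A component with $V$ vertices must therefore have $2V$ edges, counting those that lead to marked vertices. Counting flags shows that its genus and its number of legs add up to $1$.

Now eliminate the unknowns, following the orientation. A vertex with two incoming edges contributes $|w_1\wedge w_2|$. For a cycle, the remaining equations are $s_{i+1}a_{i+1}-s_ia_i=\ell_ic_i$, where $s_i$ is the length of the $i$-th incoming edge. Eliminating $\ell_i$ leaves the cyclic system $s_{i+1}(a_{i+1}\wedge c_i)=s_i(a_i\wedge c_i)$, whose determinant is the factor~(iii).
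\end{proof}

When $K=0$, balancing makes the factor~(iii) vanish. It also makes~(i) vanish at an unmarked vertex of genus one, and~(ii) vanish at a marked one. What remains is Mikhalkin's multiplicity~\cite{Mik}. The components of genus one are a new feature of the leaky count.

\end{document}
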